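\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\biboptions{sort&compress}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}
\begin{frontmatter}

\title{Termination of the multifractal spectrum in doped semiconductors and in the Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical multifractal spectrum computed by Carnio, Hine and R\"omer for sulfur-doped silicon appears to obey the symmetry $\Delta_q=\Delta_{1-q}$ and to fall to $-\infty$ as $\alpha\to0$. How the spectrum ends has remained open even for the three-dimensional Anderson model. Here we prove, assuming only the standard critical scaling $t^{1/d}$ of the spreading of wave packets, that the ensemble-averaged spectrum has a \emph{finite} value at $\alpha=0$, with $|f(0)|$ at most linear in the critical Thouless number. Under the same assumption the spectrum extends beyond $\alpha=2d$ even after coarse graining, so that the symmetry fails for eigenstates at large $q$. Both results follow from the existence, with a probability that is only a power of the system size, of algebraically localised states at the mobility edge. The proof covers the Anderson model at its transition and finite-range \textit{ab initio} Hamiltonians with overlap matrices, provided the latter include an arbitrarily weak Gaussian on-site disorder.
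\end{abstract}

\end{frontmatter}

\section{Introduction}

Wave functions at the Anderson metal-insulator transition \cite{Anderson} are multifractal, and their singularity spectrum $f(\alpha)$ is a basic characteristic of the critical point \cite{EM}. Carnio \emph{et al.} \cite{CHR1,CHR2} obtained this spectrum for a real material, Si:S, from effective Hamiltonians built with density functional theory. They found a nearly parabolic curve with $\alpha_0\approx3.55$, negative fractal dimensions, and agreement with the symmetry relation of Mirlin \emph{et al.} \cite{MFME}. They also suggested, from their data, that $f(\alpha)\to-\infty$ for $\alpha\to0$, i.e.\ that there is no \emph{termination point}.

Whether the ensemble-averaged spectrum terminates is an old question \cite{ME00,EM}. For the 3D Anderson model, Rodriguez \emph{et al.} conjectured finite end points at $\alpha=0$ and $\alpha=2d$ \cite{RVR08}. Later simulations could not decide the matter \cite{RVR09}, and Ref.\ \cite{RVSR11} lists it as open, noting that the validity of the symmetry for all $q$ depends on it. An exactly parabolic spectrum would terminate, and parabolicity has been derived from assumptions of conformal invariance \cite{PG}, but the numerical spectrum in 3D is not parabolic \cite{RVSR11}. The termination of the \emph{typical} spectrum at $f=0$ \cite{FRL} is a different phenomenon. Anomalously localised states have been seen in simulations of critical systems \cite{OY,RVR09}. What is needed is their probability at large system size $L$. Confining a state by a Bragg mirror, as in a metal, has a probability of order $\exp(-C\ln^3L)$ in 3D \cite{SA}, which is too small to affect $f(\alpha)$.

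In this paper we show that a critical system offers a much more probable mechanism. A wave leaves a given region through only a few important channels. A cluster of fixed size with sufficiently many degenerate levels can be tuned so that one of its states decouples from all of these channels, and the tuning costs only a power of $L$. As a result, the eigenstate $\psi$ closest to the mobility edge satisfies
\begin{equation}\label{eq:main}
\Prob\Big\{\sum_i(1+|i|)^\beta\psi_i^2\le L^{\varepsilon}\Big\}\ \ge\ L^{-\Theta}
\end{equation}
for every $\varepsilon>0$ and large $L$, with $\beta>0$ and an exponent $\Theta$ that does not depend on $\varepsilon$. This implies that $f(0)$ is finite and, when $\beta>d$, that the symmetry relation fails at large $q$. Criticality enters through one assumption, the scaling bound \eqref{eq:scaling} below. The remaining steps are proved.

\section{Some basics of the model and of its exponents}

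\subsection{The effective Hamiltonians}

Let us consider a periodic sample of $L^d$ unit cells, $d\ge2$, with a fixed finite number of orbitals per cell. We write $|i-j|$ for the maximum-norm distance between the cells of orbitals $i$ and $j$, and $|i|$ for the distance from the origin. The dopant configuration $\sigma$ consists of independent, identically distributed variables, one per cell, with finitely many values. One of these values is ``undoped''. As in Ref.\ \cite{CHR2}, the eigenstates solve $H\psi=\epsilon\,O\psi$, and we take
\begin{equation}
H_{ij}=h_{ij}(\sigma)+v_i\delta_{ij},\qquad O_{ij}=O_{ij}(\sigma).
\end{equation}
The matrices $h$ and $O$ are real and symmetric, and they vanish for $|i-j|>r$. Their $i$th rows are determined, by a translation-invariant rule, by $\sigma$ within distance $r$ of $i$. The overlap matrix obeys $C_O^{-1}\le O\le C_O$. We call $d$, $r$, $C_O$ and the number of orbitals per cell the \emph{structural constants}.

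The energies $v_i$ are independent of each other and of $\sigma$, and have a common bounded density. We fix an open set $J\subset\mathbb R$ such that this density is bounded away from zero on compact subsets of $J$. For Gaussian $v_i$ of any variance, $J=\mathbb R$. The Anderson model has one orbital per cell, unit nearest-neighbour hopping, $O=1$ and, for the box distribution, $J=(-W/2,W/2)$.

Throughout, $E$ is a fixed energy, $A=H-EO$, and $\psi$ is the eigenvector with eigenvalue closest to $E$, normalised by $\sum_i\psi_i^2=1$.

\subsection{Ensemble-averaged exponents}

We partition the sample into boxes of side $l=\lambda L$ and denote by $\mu_k$ the sum of $\psi_i^2$ over box $k$. With $\langle\cdots\rangle$ the disorder average, the multifractal exponents are
\begin{equation}\label{eq:exponents}
R_q=\sum_k\mu_k^q,\qquad
\tau_q=\lim_{L\to\infty}\frac{\ln\langle R_q\rangle}{\ln\lambda},\qquad
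\Delta_q=\tau_q-d(q-1),\qquad
f(\alpha)=\inf_q\,(q\alpha-\tau_q).
\end{equation}
We allow any coarse graining $l=L^{\theta+o(1)}$ with $0\le\theta<1$. If the limit does not exist, all our statements hold for both the upper and the lower limit. Since $f(0)=-\sup_q\tau_q$, the spectrum has a finite value at $\alpha=0$ exactly when $\tau_q$ is bounded above. This is what we mean by termination.

\subsection{Critical scaling}

At a mobility edge, a wave packet spreads over a distance of order $t^{1/d}$ in a time $t=1/\eta$ \cite{Wegner76,OK,HK}. We express this through the Green function $G_\eta=(A-\ii\eta O)^{-1}$ and the length $\ell_\eta=\kappa\eta^{-1/d}$. We say that \emph{critical scaling of order $p$} holds at $E$ if there are constants $\kappa\ge1$ and $g$ such that
\begin{equation}\label{eq:scaling}
\Big\langle\sum_i\Big(1+\frac{|i-j|}{\ell_\eta}\Big)^p|G_\eta(i,j)|^2\Big\rangle\le\frac{g}{\eta^2\ell_\eta^d}
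\end{equation}
for all large $L$, all orbitals $j$ and all $L^{-d}\le\eta\le1$.

The zeroth moment is under control at every energy. Indeed, $\eta\sum_i|G_\eta(i,j)|^2\le C_O\operatorname{Im}G_\eta(j,j)$, and the average of $\operatorname{Im}G_\eta(j,j)$ over $v_j$ is at most $\pi$ times the maximum of the density. Hence \eqref{eq:scaling} holds with some $g$ if and only if $\eta\langle\sum_i|i-j|^p|G_\eta(i,j)|^2\rangle$ is bounded by a constant times $\eta^{-p/d}$. The constant $g$ plays the role of the Thouless number, the number of levels in a volume $\ell_\eta^d$ and an energy window $\eta$.

\subsection{Traps}

A \emph{$K$-mode trap} at energy $E$ is a configuration $(\sigma,v)$ of the infinite crystal, with all $v_i$ in a compact subset of $J$, which has two properties:
\begin{enumerate}
\item[(T1)] The square-summable solutions of $A\varphi=0$ form a space of dimension $K$.
\item[(T2)] For a real basis $\varphi_1,\dots,\varphi_K$ of this space, no non-zero cubic form on $\mathbb R^K$ vanishes at all the points $u(x)=(\varphi_1(x),\dots,\varphi_K(x))$.
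\end{enumerate}
Property (T2) does not depend on the basis. It strengthens the transversality condition used by Colin de Verdi\`ere to control degenerate levels \cite{CdV}, which is the same statement for quadratic forms. We call $E$ \emph{admissible} if a $K$-mode trap exists for every $K\ge2$. In Sec.\ \ref{sec:validity} we prove that this covers the cases of interest.

\begin{proposition}\label{prop:traps}
The energy $E$ is admissible in each of the following cases.
\begin{enumerate}
\item[(a)] $d\ge3$, $J=\mathbb R$, and the bonds with $A_{ij}\ne0$ connect all orbitals of the undoped crystal.
\item[(b)] The undoped crystal is the Anderson model in $d\ge2$, and $E-e\in J$ for some $e\in\{-2d,-2d+4,\dots,2d\}$.
\end{enumerate}
\end{proposition}

For the box distribution with $W>4$, case (b) includes all $|E|<2d+W/2$. In particular it includes the 3D critical point $E=0$, $W_c\approx16.5$.

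\section{Analysis of the wave function near a trap}

Let $B$ be the set of orbitals in a cube centred at the origin, whose size does not depend on $L$. Let $B'\subset B$ consist of the cells at distance greater than $r$ from the complement of $B$. We call $\sigma|_{B'}$ and $v|_B$ the \emph{interior} variables and all others the \emph{exterior} variables. With $A_e$ the restriction of $A$ to the complement of $B$, we define, for $\xi\in\mathbb R^B$,
\begin{equation}\label{eq:schur}
U\xi=\big(\xi,\,-A_e^{-1}A_{eB}\,\xi\big),\qquad
M=A_{BB}-A_{Be}A_e^{-1}A_{eB},\qquad\text{so that}\qquad AU\xi=(M\xi,0).
\end{equation}
The map $U$ continues a wave function from $B$ to the whole sample. It depends on the exterior variables only.

We use two standard estimates, which hold for any fixed real symmetric matrix plus independent diagonal entries of bounded density. The inverse of such an $N\times N$ matrix has norm greater than $t$ with probability at most $CN/t$ \cite{Wegner81}. Each entry of the inverse has a moment of order $1/4$ bounded by a constant that depends only on the density \cite{AM,AW}. Since $M$ involves a bounded number of entries of $A_e^{-1}$, the bounds
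\begin{equation}\label{eq:apriori}
\|A^{-1}\|\le L^d\ln L,\qquad \|A_e^{-1}\|\le L^d\ln L,\qquad \|M\|\le\ln L
\end{equation}
hold with probability tending to one.

\subsection{Counting the escape channels}

Let $X$ denote multiplication by $(1+|i|)^{\beta/2}$, and let $s_1\ge s_2\ge\cdots$ denote singular values. A large singular value of $XU$ corresponds to a combination of amplitudes on $B$ that produces a long tail. The next lemma shows that there are few of these. It is similar in spirit to the finite dimensionality of harmonic functions of polynomial growth \cite{CM}.

\begin{lemma}\label{lem:count}
Assume \eqref{eq:scaling} with $p>2d$, and let $0<\beta<p-2d$. There is a constant $C_1$, depending only on $p$, $\beta$ and the structural constants, with the following property. For every fixed $B$ and all large $L$, the exterior variables satisfy, with probability at least $1/2$,
\begin{equation}\label{eq:count}
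\|A_e^{-1}\|\le L^d\ln L\qquad\text{and}\qquad
\prod_{j=1}^m s_j(XU)\le(\ln L)^{4m}L^{C_1g}\quad\text{for all }m\le|B|.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Decomposition into scales.} Fix a large number $b$, to be chosen below. Let $n$ be the largest integer with $b^n\le L$. For $0\le k\le n$ put
\[
\eta_k=b^{-dk},\qquad \ell_k=\kappa b^k,\qquad F_k=-\ii\eta_kG_{\eta_k}O,\qquad w_k(i)=(1+|i|/\ell_k)^{p/2}.
\]
The operator $O^{1/2}F_kO^{-1/2}$ is a contraction, so $\|F_k\|\le C_O$. For a vector $y$ supported in $B$, let $\phi_0=-\ii G_{\eta_0}y$ and $\phi_k=F_k\phi_{k-1}$. Iterating the identity $A^{-1}=G_\eta+A^{-1}O(-\ii\eta G_\eta)$ gives
\begin{equation}\label{eq:telescope}
A^{-1}y=\sum_{k=0}^n\frac{\ii}{\eta_k}\,\phi_k+A^{-1}O\phi_n .
\end{equation}
The rescaled vectors $z_k=b^{(d+\beta/2)k}w_k\phi_k$ obey
\[
z_k=T_kz_{k-1},\qquad T_k=b^{d+\beta/2}\,w_kF_kw_{k-1}^{-1}.
\]
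Let $\mathbf T$ be the block matrix with $T_1,\dots,T_n$ just below the diagonal and zeros elsewhere. Then $(z_0,\dots,z_n)=(1-\mathbf T)^{-1}(z_0,0,\dots,0)$, and \eqref{eq:telescope} yields a factorisation
\begin{equation}\label{eq:factor}
XA^{-1}1_B=V_{\rm out}\,(1-\mathbf T)^{-1}\,V_{\rm in}.
\end{equation}
Here $V_{\rm in}$ maps $y$ to $(z_0,0,\dots,0)$. By \eqref{eq:scaling} at $\eta=1$, its mean squared Hilbert--Schmidt norm is bounded in $L$. Thus $\|V_{\rm in}\|\le\ln L$ with probability tending to one. The map $V_{\rm out}$ is $X$ times the right-hand side of \eqref{eq:telescope}, expressed through the $z_k$. From $X\le\ell_k^{\beta/2}w_k$, $X\le L^{\beta/2}$ and \eqref{eq:apriori} we get
\[
\|V_{\rm out}\|\le\kappa^{\beta/2}\sqrt{n+1}+C_O\,b^{d+\beta/2}\ln L .
\]

\emph{One scale.} Divide the sample into the core $|i|<\ell_k$ and the shells $2^{m-1}\ell_k\le|i|<2^m\ell_k$, $m\ge1$. We count the core as shell $0$. Write $T_k=T_k'+T_k''$, where $T_k'$ retains the entries $(i,j)$ with $j$ outside the core and $i$ in the same shell as $j$ or in an adjacent one.

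For these entries $w_k(i)/w_k(j)\le8^{p/2}$ and $w_k(j)/w_{k-1}(j)\le(2/b)^{p/2}$. As $T_k'$ consists of three block diagonals,
\[
\|T_k'\|\le3C_O\,16^{p/2}\,b^{d+\beta/2-p/2}.
\]
The exponent of $b$ is negative, and we fix $b$ so that $\|T_k'\|\le1/2$.

For the remaining entries either $|j|<\ell_k$ or $|i-j|\ge|i|/2$. In both cases $w_k(i)^2\le2^p(1+|i-j|/\ell_k)^p$. Using $w_{k-1}\ge w_k$, we find
\[
\big\langle\|T_k''\|_\HS^2\big\rangle\le2^pb^{2d+\beta}\sum_jw_k(j)^{-2}\Big\langle\sum_i\Big(1+\frac{|i-j|}{\ell_k}\Big)^p|F_k(i,j)|^2\Big\rangle\le Cg .
\]
In the last step, the average is at most $Cg/\ell_k^d$ by \eqref{eq:scaling} and the finite range of $O$, while $\sum_jw_k(j)^{-2}\le C\ell_k^d$ because $p>d$. These constants depend only on $p$, $\beta$ and the structural constants. Accordingly $\mathbf T=\mathbf T'+\mathbf T''$ with $\|\mathbf T'\|\le1/2$. By Markov's inequality, for a suitable $C_1$,
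\begin{equation}\label{eq:markov}
2\|\mathbf T''\|_\HS^2\le C_1g\ln L
\end{equation}
with probability at least $3/4$.

\emph{All scales.} We have $1-\mathbf T=(1-\mathbf T')(1-\mathbf N)$, where $\mathbf N=(1-\mathbf T')^{-1}\mathbf T''$ is strictly lower triangular and $\|\mathbf N\|_\HS\le2\|\mathbf T''\|_\HS$. We now argue as in Carleman's inequality \cite{Simon}. Let $N$ be the dimension of $\mathbf N$ and $\rho_1\ge\dots\ge\rho_N$ the singular values of $1-\mathbf N$. Then $\prod_j\rho_j=1$ and $\sum_j\rho_j^2=N+\|\mathbf N\|_\HS^2$. Since $\rho\le e^{(\rho^2-1)/2}$,
\[
\prod_{j=1}^ms_j\big((1-\mathbf N)^{-1}\big)=\prod_{j=1}^{N-m}\rho_j\le\exp\frac{m+\|\mathbf N\|_\HS^2}{2}\le e^{m/2}L^{C_1g}.
\]
The product of the $m$ largest singular values is the norm of the $m$th exterior power, so it is submultiplicative. We combine this with $\|(1-\mathbf T')^{-1}\|\le2$, with \eqref{eq:factor}, and with $U=A^{-1}1_BM$, which follows from \eqref{eq:schur}. The product in \eqref{eq:count} is then at most $(C\ln^3L)^mL^{C_1g}$. All the bounds used hold together with probability at least $3/4-o(1)$.
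\end{proof}

Notice that no independence between different scales was needed.

\subsection{Closing the escape channels}

Interfering resonances can decouple from a decay channel, as Friedrich and Wintgen showed \cite{FW}. We need a quantitative version for many channels and an arbitrary exterior. We write $M(v)$ for $M$ as a function of the energies $v\in\mathbb R^B$, and $\operatorname{gap}(\cdot)$ for the second smallest singular value of a matrix.

\begin{lemma}\label{lem:tune}
Given a $K$-mode trap, there are a cube $B$, a compact set $J_0\subset J$ and $c>0$ with the following property. Let $\sigma$ agree with the trap on $B'$, and let the exterior variables be arbitrary, with $A_e$ invertible. Take any unit vectors $a_1,\dots,a_{K-1}\in\mathbb R^B$ and any $\delta_0,\dots,\delta_{K-1}\in(0,1]$. Then, for a set of $v\in J_0^B$ of volume at least $c\,\delta_0\cdots\delta_{K-1}$, there is a vector $\xi$ with
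\begin{equation}\label{eq:tuned}
1\le\|\xi\|\le2,\qquad\|M(v)\xi\|\le\delta_0,\qquad|a_j\cdot\xi|\le\delta_j\ \ (1\le j<K),\qquad\operatorname{gap}M(v)\ge c .
\end{equation}
\end{lemma}

\begin{proof}
All constants below are independent of $L$, of the exterior, and of the $a_j$ and $\delta_j$. We take the $\varphi_k$ orthonormal. Cubic forms make up a finite-dimensional space, so (T2) already holds with $x$ restricted to a finite set $S$. Let $u$ be the $|S|\times K$ matrix with rows $u(x)^T$, $x\in S$.

\emph{Step 1: selecting one mode.} Let $\omega\in\mathbb R^K$ be a unit vector. The matrices $u(x)u(x)^T$ with $x\in S$ and $\omega\cdot u(x)\ne0$ span the symmetric $K\times K$ matrices. Otherwise some symmetric $Z\ne0$ would be orthogonal to all of them, and the cubic form $(\omega\cdot u(x))\,u(x)^TZu(x)$ would vanish on $S$. By compactness of the sphere there is $\vartheta>0$ such that, for every $\omega$, the orbitals with $|\omega\cdot u(x)|>\vartheta$ suffice. Put $\chi_x(\omega)=\max(|\omega\cdot u(x)|-\vartheta,0)$. The map
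\[
\mathcal L_\omega Z=\sum_{x\in S}\chi_x(\omega)\,\big(u(x)^TZu(x)\big)\,u(x)u(x)^T
\]
is then positive definite on symmetric matrices. Let $D(\omega)$ be the diagonal matrix with entries $\chi_x(\omega)\,u(x)^T\mathcal L_\omega^{-1}(\omega\omega^T)\,u(x)$ on $S$ and zero elsewhere. It is continuous and even in $\omega$, it is supported where $|\omega\cdot u(x)|>\vartheta$, and
\begin{equation}\label{eq:control}
u^TD(\omega)u=\omega\omega^T .
\end{equation}

\emph{Step 2: resolving the trap.} Let $v^0$ be the energies of the trap on $B$, and $M_0=M(v^0)$. Fix $\varepsilon_0>0$. We claim that, for $s_0$ small enough and then $B$ large enough, every exterior admits an $s\in[s_0,2s_0]$ with
\begin{equation}\label{eq:resolve}
\big\|s\,[(M_0+s)^{-1}]_{SS}-uu^T\big\|\le\varepsilon_0,\qquad\|(M_0+s)^{-1}\|\le8|B|/s_0 .
\end{equation}

For a real vector $y$ supported in $S$, let $\varrho$ and $\varrho_\infty$ be its spectral measures for $M_0$ and for the operator $A$ of the infinite trap. By (T1), $\varrho_\infty(\{0\})=y^Tuu^Ty$. The two operators have the same rows at distance greater than $2r$ from the complement of $B$. Hence the moments of $\varrho$ and $\varrho_\infty$ agree up to an order that diverges with $B$. As $\varrho_\infty$ has compact support, $\varrho\to\varrho_\infty$ weakly, uniformly in the exterior. By taking $s_0$ small and then $B$ large, we can therefore make the mass of $\{|t|<s_0^2\}$ as close to $\varrho_\infty(\{0\})$ as we wish, and the mass $m$ of $\{s_0^2\le|t|\le\sqrt{s_0}\}$ as small as we wish.

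Now consider $\int s\,(t+s)^{-1}d\varrho(t)$. The region $|t|<s_0^2$ contributes its mass, up to an error of order $s_0$. The region $|t|>\sqrt{s_0}$ contributes at most a constant times $\sqrt{s_0}$. For the middle region we use Boole's identity \cite{AW}: for a finite sum of point masses of total weight $m$, the set of real $s$ on which the integral of $(t+s)^{-1}$ exceeds $\Lambda$ in modulus has length $2m/\Lambda$. The middle contribution thus exceeds a given $\varepsilon'$ only on a set of $s\in[s_0,2s_0]$ of length at most $4s_0m/\varepsilon'$.

We apply this to the coordinate vectors on $S$ and their pairwise sums. By polarisation, the first bound in \eqref{eq:resolve} holds outside a set of length $s_0/2$. The second bound excludes a set of length at most $s_0/4$. This proves the claim.

By the resolvent identity, \eqref{eq:resolve} remains true with doubled right-hand sides when $M_0+s$ is replaced by $M(v)$, for all $v$ in a cube $Q\subset\mathbb R^B$ centred at $v^0+s$. The side of $Q$ can be chosen independently of the exterior.

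\emph{Step 3: exact decoupling.} Fix $v\in Q$ and let $\Gamma=s\,[M(v)^{-1}]_{SS}$. By \eqref{eq:control}, the matrix $uu^TD(\omega)$ has the simple eigenvalue $1$, with eigenvector $u\omega$, and its other eigenvalues vanish. For small $\varepsilon_0$ and all $\omega$, the real matrix $\Gamma D(\omega)$ therefore has one real eigenvalue $\Lambda(\omega)$ within $1/4$ of $1$, and its other eigenvalues have modulus at most $1/4$. Let $\Pi(\omega)$ be the spectral projection for $\Lambda(\omega)$. We also take $\varepsilon_0$ so small that $\|\Pi(\omega)u\omega-u\omega\|\le\vartheta/2$. These conditions on $\varepsilon_0$ depend only on Step 1. Define
\[
\xi(\omega)=\frac{s}{\Lambda(\omega)}\,M(v)^{-1}D(\omega)\,\Pi(\omega)u\omega\ \in\ \mathbb R^B .
\]
Its restriction to $S$ is $\Pi(\omega)u\omega$. Hence $\xi(\omega)$ is annihilated by
\[
M_*=M(v)-sD(\omega)/\Lambda(\omega).
\]
The map $\omega\mapsto(a_j\cdot\xi(\omega))_{j<K}$ from the unit sphere of $\mathbb R^K$ to $\mathbb R^{K-1}$ is continuous and odd. By the Borsuk--Ulam theorem it has a zero, and we fix $\omega$ there.

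Let $I\subset S$ be the support of $D(\omega)$, and $\xi_*=\xi(\omega)/\|\xi(\omega)\|$. The norm of $\xi(\omega)$ is bounded, and its entries on $I$ have modulus at least $\vartheta/2$. Furthermore $M_*=M(v)(1-Y)$, where $Y=sM(v)^{-1}D(\omega)/\Lambda(\omega)$ has the same non-zero eigenvalues as $\Gamma D(\omega)/\Lambda(\omega)$. So $Y$ is bounded, has one eigenvalue $1$, and has all others of modulus at most $1/3$. Such matrices form a compact set, on which $\operatorname{gap}(1-Y)$ is positive. We conclude that $M_*=M(v_*)$, where $v_*$ differs from $v$ only on $I$, and that, for a constant $c_1>0$,
\begin{equation}\label{eq:base}
M_*\xi_*=0,\qquad a_j\cdot\xi_*=0,\qquad\operatorname{gap}M_*\ge c_1,\qquad|\xi_*(x)|\ge c_1\ \ (x\in I).
\end{equation}
The distance of $v_*$ from $v^0$ in the maximum norm is at most a fixed multiple of $s_0$ plus the side of $Q$. We may therefore assume that a fixed neighbourhood of $v_*$ lies in $J_0^B$, with $J_0\subset J$ compact.

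\emph{Step 4: the volume.} Let $M_*^+$ be the inverse of $M_*$ on $\xi_*^\perp$, extended by zero. For small $y\in\mathbb R^I$ put
\[
\xi_y=\xi_*-M_*^+y,\qquad t_x(y)=y_x/\xi_y(x)\quad(x\in I).
\]
Then $(M_*+\diag t(y))\,\xi_y=(\xi_*\cdot y)\,\xi_*$. By \eqref{eq:base} there is a ball $\|y\|\le c_2$ on which $y\mapsto t(y)$ is injective with Jacobian bounded below, $1\le\|\xi_y\|\le2$, and the gap is at least $c_1/2$. On this ball, \eqref{eq:tuned} holds at $v_*+t(y)$ whenever
\begin{equation}\label{eq:slabs}
|\xi_*\cdot y|\le\delta_0,\qquad|a_j\cdot M_*^+y|\le\delta_j\quad(1\le j<K).
\end{equation}
These $K$ linear forms have bounded norm. Cut the ball of radius $c_2/2$ into at most $C/\prod_j\delta_j$ pieces, on each of which the $j$th form varies by at most $\delta_j$. Translate the largest piece so that it contains the origin. This gives a set of solutions of \eqref{eq:slabs} of volume at least a constant times $\prod_j\delta_j$, and the same holds for its image under $t$.

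Thus, for each $v\in Q$, there is a set $I\subset S$ such that the energies satisfying \eqref{eq:tuned} fill a volume at least $c_3\prod_j\delta_j$ in the slice $v+\mathbb R^I$. One of the $2^{|S|}$ possible sets $I$ serves for a fraction at least $2^{-|S|}$ of $Q$. The projection of this part of $Q$ onto $\mathbb R^{B\setminus I}$ has volume bounded below. Integration over the projection completes the proof.
\end{proof}

\section{Results for the eigenstates at criticality}

We can now combine a typical exterior with a tuned interior.

\begin{theorem}\label{thm:main}
Let $E$ be admissible, let critical scaling of order $p>2d$ hold at $E$, and let $0<\beta<p-2d$. With $C_1$ from Lemma~\ref{lem:count}, put
\[
\Theta=C_1g+3d+\beta+2 .
\]
Then \eqref{eq:main} holds for every $\varepsilon>0$ and all sufficiently large $L$.
\end{theorem}

\begin{proof}
Choose $K\ge2$ with $K>4C_1g/\varepsilon$, a $K$-mode trap, and the cube $B$ of Lemma~\ref{lem:tune}. Fix an exterior that satisfies \eqref{eq:count}, and write $s_j=s_j(XU)$. Then $s_K\le(\ln L)^4L^{\varepsilon/4}$.

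We apply Lemma~\ref{lem:tune} with $a_j$ the $j$th right singular vector of $XU$ and with
\[
\delta_0=L^{-3d-\beta-1},\qquad\delta_j=\min(1,1/s_j)\quad(1\le j<K).
\]
The interior variables are independent of the exterior. The dopant pattern of the trap on $B'$ has a fixed positive probability, and the density of the $v_i$ is bounded below on $J_0$. Hence \eqref{eq:count} and \eqref{eq:tuned} hold together with probability at least
\[
c'\,L^{-3d-\beta-1}(\ln L)^{-4K}L^{-C_1g}\ \ge\ L^{-\Theta}
\]
for large $L$. On this event, $\Psi=U\xi$ satisfies
\begin{equation}\label{eq:quasi}
\|\Psi\|\ge1,\qquad\|A\Psi\|\le\delta_0,\qquad\|X\Psi\|^2\le K+4s_K^2 .
\end{equation}

It remains to compare $\Psi$ with an eigenstate. We have
\[
A=V^T(M\oplus A_e)V,\qquad V=\begin{pmatrix}1&0\\A_e^{-1}A_{eB}&1\end{pmatrix},\qquad\|V^{-1}\|\le CL^d\ln L .
\]
Together with $\operatorname{gap}M\ge c$ and the bound on $A_e^{-1}$, this gives $\operatorname{gap}A\ge c''(L^d\ln L)^{-3}$. All eigenvalues of $H\psi=\epsilon\,O\psi$ except the closest one therefore lie at least $C_O^{-1}\operatorname{gap}A$ away from $E$. Expand $\Psi$ in the $O$-orthogonal eigenvectors, as $\Psi=z\psi+\Psi_\perp$. By \eqref{eq:quasi},
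\[
\|\Psi_\perp\|\le C\delta_0\,(L^d\ln L)^3\le L^{-\beta-1/2}.
\]
Thus $|z|\ge1/2$ and $\|X\Psi_\perp\|\le1$. It follows that $\|X\psi\|\le2\|X\Psi\|+2\le L^{\varepsilon/2}$ for large $L$.
\end{proof}

The number of modes $K$ grows as $\varepsilon\to0$, but $\Theta$ does not. This is because Lemma~\ref{lem:count} bounds the \emph{product} of the singular values, and this product is exactly the cost of tuning in Lemma~\ref{lem:tune}. In the rest of this section we keep the hypotheses of Theorem~\ref{thm:main} and write $\Theta'=\Theta/(1-\theta)$.

\subsection{Termination of the multifractal spectrum}

\begin{corollary}\label{cor:left}
For all $q\ge0$ we have $\tau_q\le\Theta'$. Hence $f(0)\ge-\Theta'$ is finite.
\end{corollary}

\begin{proof}
On the event in \eqref{eq:main}, half of the weight of $\psi$ lies within distance $(2L^\varepsilon)^{1/\beta}$ of the origin. Some orbital, and therefore some box, carries a weight of at least $cL^{-\varepsilon d/\beta}$. So $\langle R_q\rangle\ge c^qL^{-\Theta-q\varepsilon d/\beta}$. We insert this in \eqref{eq:exponents}, let $L\to\infty$ and then $\varepsilon\to0$. For $q<0$ we have $\tau_q\le\tau_0$, so the bound on $f(0)$ follows.
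\end{proof}

The divergence $f(\alpha)\to-\infty$ suggested in Ref.\ \cite{CHR2} is therefore incompatible with critical scaling in these models. There is no conflict with the data themselves. An ensemble of $\mathcal N$ states samples, roughly, only those $\alpha$ with $f(\alpha)\ge-\ln\mathcal N/\ln(1/\lambda)$. For the $597$ samples and $1/\lambda\le22$ of Ref.\ \cite{CHR2}, this threshold is about $-2.1$. Even the parabola fitted there ends lower, at
\begin{equation}\label{eq:parabola}
f(0)=d-\frac{\alpha_0^2}{4(\alpha_0-d)}\approx-2.7 .
\end{equation}
In the regime of weak multifractality, $\alpha_0-d$ is inversely proportional to the conductance \cite{EM}. The parabolic approximation \eqref{eq:parabola} then gives the same linear growth of $|f(0)|$ with $g$ as our bound.

\subsection{Width and symmetry of the multifractal spectrum}

The tails of the same states control the other end of the spectrum.

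\begin{corollary}\label{cor:right}
For $q<0$ we have $\tau_q\le q(d+\beta)+\Theta'$. Consequently
\begin{align}
f(\alpha)&\ge-\Theta'&&\text{for }0\le\alpha\le d+\beta,\label{eq:width}\\
\Delta_q-\Delta_{1-q}&\ge(q-1)(\beta-d)-d-\Theta'&&\text{for }q>1.\label{eq:asym}
\end{align}
If $p>3d$, the spectrum extends beyond $\alpha=2d$, and $\Delta_q\ne\Delta_{1-q}$ for all sufficiently large $q$. If critical scaling holds to every order, $f(\alpha)$ is finite for every $\alpha\ge0$.
\end{corollary}

\begin{proof}
At least $c\lambda^{-d}$ boxes lie farther than $L/4$ from the origin. On the event in \eqref{eq:main}, their total weight is at most $4^\beta L^{\varepsilon-\beta}$. Since $1/L\le\lambda$, one of them has $\mu_k\le C\lambda^{d+\beta}L^\varepsilon$. For $q<0$ this gives $\langle R_q\rangle\ge L^{-\Theta}(C\lambda^{d+\beta}L^\varepsilon)^q$, and the bound on $\tau_q$ follows as before. Together with Corollary~\ref{cor:left}, it shows that $q\alpha-\tau_q\ge-\Theta'$ for all real $q$ when $0\le\alpha\le d+\beta$. This is \eqref{eq:width}.

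For $q>1$ we have $R_q\le1$, so $\tau_q\ge0$. Inserting this and the bound on $\tau_{1-q}$ in
\[
\Delta_q-\Delta_{1-q}=\tau_q-\tau_{1-q}-d(2q-1)
\]
gives \eqref{eq:asym}. Finally, we may take $\beta>d$ if $p>3d$, and $\beta$ arbitrarily large if $p$ is arbitrary.
\end{proof}

These statements hold for boxes as large as $L^\theta$ with any $\theta<1$, so they are not caused by the nodes of $\psi$. Of the two end points conjectured in Ref.\ \cite{RVR08}, the one at $\alpha=0$ thus exists, whereas the spectrum does not end at $\alpha=2d$. The field-theoretical symmetry \cite{MFME,GLMZ} is derived for the local density of states, and we do not contradict it. Equation \eqref{eq:asym} shows that it can carry over to single eigenstates of a closed sample only in a bounded range of $q$.

\section{Validity of the assumptions}\label{sec:validity}

We first prove Proposition~\ref{prop:traps} and then return to the scaling assumption.

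\subsection{Traps in a crystal with several orbitals}

In case (a) we use the undoped crystal, in which the diagonal of $A$ can be chosen freely. Take $n$ large and a generic $n\times K$ matrix $P$. No non-zero cubic form vanishes on all its rows. The orthogonal projection $Z_0$ whose kernel is the range of $P$ has no zero entry. We realise a multiple of $Z_0$ as the effective Hamiltonian of $n$ weakly coupled clusters.

\emph{Geometry.} For a large integer $R$ and $1\le a\le n$, consider the union of the three segments
\[
\{(x,aR,0):0\le x\le nR\},\qquad\{(aR,aR,z):0\le z\le R\},\qquad\{(aR,y,R):0\le y\le nR\}.
\]
The bonds form a connected periodic graph of finite range. Therefore the orbitals on this union belong to a finite connected set $\mathcal C_a$ that stays within a distance of it independent of $R$. For $a<b$, follow a path from $\mathcal C_a$ to $\mathcal C_b$ that stays similarly close to the segment $\{(bR,aR,z):0\le z\le R\}$. Let $x_{ab}$ be its first orbital adjacent to $\mathcal C_b$, and add the preceding ones to $\mathcal C_a$. For large $R$ the resulting clusters are connected, disjoint and mutually non-adjacent. Each $x_{ab}$ lies outside them and is adjacent to $\mathcal C_a$ and $\mathcal C_b$ but to no other cluster.

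\emph{One level per cluster.} For a nowhere vanishing unit vector $\phi_a$ on $\mathcal C_a$, choose the diagonal of $A$ on $\mathcal C_a$ so that the restriction $A_{\mathcal C_a}$ annihilates $\phi_a$. For generic $\phi_a$ this zero mode is simple. Indeed, $\diag(\phi_a)A_{\mathcal C_a}\diag(\phi_a)$ is a weighted graph Laplacian. By the matrix-tree theorem, its cofactors equal
\[
\sum_{\text{spanning trees}}\ \prod_{\text{edges }xy}\big(-A_{xy}\phi_a(x)\phi_a(y)\big).
\]
This polynomial in $\phi_a$ is not zero. To see this, order the orbitals so that each but the first is adjacent to an earlier one. The lexicographically largest degree sequence belongs to a single tree, obtained by joining each orbital in turn to all its neighbours not yet reached. The monomial of this tree cannot cancel.

For generic $\phi_1,\dots,\phi_n$, moreover, the vector $m_{ab}=((A\phi_c)(x_{ab}))_{c\le n}$ has non-zero entries precisely at $c=a$ and $c=b$.

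\emph{Coupling the clusters.} Add a small number $t_a$ to the diagonal on $\mathcal C_a$. Set the diagonal entry of $A$ equal to $-1/y_{ab}$ at $x_{ab}$, and to $1/\zeta$ at all remaining orbitals of the crystal. For small parameters we can eliminate, by Schur complements, first all orbitals outside the clusters and then the orthogonal complement of the $\phi_a$. The Neumann series show that the resulting $n\times n$ matrix is analytic near the origin, with
\[
Z(t,y,\zeta)=\diag(t)+\sum_{a<b}y_{ab}\,m_{ab}m_{ab}^T+\mathcal O\big(|\zeta|+\|t\|^2+\|y\|^2\big).
\]
The linear part in $(t,y)$ is a bijection onto the symmetric matrices. By the implicit function theorem, $Z(t,y,s^2)=sZ_0$ has a solution $(t,y)$ of order $s$ for small $s>0$. Each $y_{ab}$ is non-zero, because $(Z_0)_{ab}\ne0$, so the on-site energies are bounded. The kernel of $A$ has dimension $K$ and a basis with
\[
\varphi_k|_{\mathcal C_a}=P_{ak}\,\phi_a+\mathcal O(s).
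\]
On one orbital from each cluster, (T2) holds in the limit $s\to0$ by the choice of $P$. As it is an open condition, it holds for small $s$. This proves case (a).

\subsection{Traps in the Anderson model}

In case (b) we use a separable potential. On a chain, one impurity of strength $t$ binds a state at the energy $\operatorname{sgn}(t)\sqrt{4+t^2}$. A chain with $K$ impurities has at most $K$ eigenvalues, and none in $[-2,2]$. For distinct non-zero strengths and separations tending to infinity, its eigenvalues converge, locally uniformly in the strengths, to those of the isolated impurities. By Brouwer's fixed point theorem, any $K$ distinct energies slightly above $2$, or slightly below $-2$, are therefore exactly the eigenvalues of a chain with $K$ weak impurities.

Write $e=e^{(1)}+\dots+e^{(d)}$ with each $e^{(m)}=\pm2$. Choose energies $e_k^{(m)}\notin[-2,2]$ close to $e^{(m)}$, for $1\le k\le K$, such that $\sum_me_k^{(m)}=e'$ does not depend on $k$. Define $z_k$ by $z_k+1/z_k=e_k^{(1)}$ and $|z_k|<1$. Since $d\ge2$, a generic choice has two further properties. First, $\sum_me^{(m)}_{k_m}=e'$ only when $k_1=\dots=k_d$. Second, the products $z_kz_{k'}z_{k''}$ are distinct for distinct unordered triples.

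Let $V_m$ be the impurity potential with eigenvalues $e_k^{(m)}$, and let $\phi_k^{(m)}$ be the eigenfunctions. The energies
\[
v_x=E-e'+\sum_{m=1}^dV_m(x_m)
\]
take finitely many values, all close to $E-e\in J$. An eigenspace of a separable operator is spanned by products of eigenfunctions of its factors. The kernel of $A$ is thus spanned by the $K$ functions $\varphi_k(x)=\prod_m\phi_k^{(m)}(x_m)$. Along a half-line in the first direction, with every coordinate beyond the impurities, $\varphi_k$ is a non-zero multiple of $z_k^{x_1}$. The cubic monomials in the $\varphi_k$ are then distinct exponentials, so they are linearly independent. This is (T2), and case (b) follows.

\subsection{The scaling assumption}

Equation \eqref{eq:scaling} expresses that $\eta^{-1/d}$ is the only length at criticality \cite{Wegner76}. The corresponding anomalous diffusion is observed in simulations \cite{OK,HK}. The critical wave packet measured with cold atoms agrees with a scaling profile that has a stretched-exponential tail \cite{Lemarie}, so the bound is expected for every $p$. In three dimensions we need one moment of order $p>6$ for termination, and one of order $p>9$ for the failure of the symmetry.

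We do not prove \eqref{eq:scaling} at the mobility edge of any of these models. Without it, Corollary~\ref{cor:left} is an unconditional alternative: at every admissible energy, either $f(0)$ is finite, or all transport moments of order $p>2d$ violate the critical bound. The second case is the one expected in a diffusive 3D metal.

\section{Conclusions}

We have shown that critical scaling determines the qualitative behaviour of the ensemble-averaged multifractal spectrum at both ends, for real Hamiltonians of finite range. At the mobility edge, eigenstates concentrated on fewer than $L^\varepsilon$ orbitals, with algebraically small tails, occur with a probability of at least a fixed power of $1/L$. Hence $f(0)$ is finite, the spectrum continues past $\alpha=2d$, and the symmetry of the eigenstate exponents cannot hold for all $q$. Within scaling theory, this answers the question of Refs.\ \cite{RVR08,RVR09,RVSR11} for the 3D Anderson model, and it reverses the extrapolation proposed for Si:S in Ref.\ \cite{CHR2}.

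The result has three limitations besides the scaling assumption. First, the tuning needs a continuous component of the disorder. The Hamiltonians of Ref.\ \cite{CHR2} are covered only after adding such a component, for example Gaussian level shifts of arbitrarily small variance. Second, our constants are large and the traps are rare. We obtain neither a numerical value of $f(0)$ nor a realistic size at which termination becomes visible, and we make no statement on $\alpha_0$. Third, we prove that $\tau_q$ is bounded, but not that it reaches its limit at a finite $q$, as it does for a parabolic spectrum. That question, and the value $f(0)=-d$ proposed in Ref.\ \cite{RVR08}, remain open.

\begin{thebibliography}{99}
\bibitem{Anderson} P.~W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{EM} F. Evers and A.~D. Mirlin, Rev. Mod. Phys. \textbf{80}, 1355 (2008).
\bibitem{CHR1} E.~G. Carnio, N.~D.~M. Hine, and R.~A. R\"omer, Phys. Rev. B \textbf{99}, 081201(R) (2019).
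\bibitem{CHR2} E.~G. Carnio, N.~D.~M. Hine, and R.~A. R\"omer, \emph{Multifractality of ab initio wave functions in doped semiconductors}, arXiv:1902.09461 (2019).
\bibitem{MFME} A.~D. Mirlin, Y.~V. Fyodorov, A. Mildenberger, and F. Evers, Phys. Rev. Lett. \textbf{97}, 046803 (2006).
\bibitem{ME00} A.~D. Mirlin and F. Evers, Phys. Rev. B \textbf{62}, 7920 (2000).
\bibitem{RVR08} A. Rodriguez, L.~J. Vasquez, and R.~A. R\"omer, Phys. Rev. B \textbf{78}, 195107 (2008).
\bibitem{RVR09} A. Rodriguez, L.~J. Vasquez, and R.~A. R\"omer, Phys. Rev. Lett. \textbf{102}, 106406 (2009).
\bibitem{RVSR11} A. Rodriguez, L.~J. Vasquez, K. Slevin, and R.~A. R\"omer, Phys. Rev. B \textbf{84}, 134209 (2011).
\bibitem{PG} J. Padayasi and I. Gruzberg, Phys. Rev. Lett. \textbf{131}, 266401 (2023).
\bibitem{FRL} M.~S. Foster, S. Ryu, and A.~W.~W. Ludwig, Phys. Rev. B \textbf{80}, 075101 (2009).
\bibitem{OY} H. Obuse and K. Yakubo, Phys. Rev. B \textbf{69}, 125301 (2004).
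\bibitem{SA} I.~E. Smolyarenko and B.~L. Altshuler, Phys. Rev. B \textbf{55}, 10451 (1997).
\bibitem{Wegner76} F. Wegner, Z. Phys. B \textbf{25}, 327 (1976).
\bibitem{OK} T. Ohtsuki and T. Kawarabayashi, J. Phys. Soc. Jpn. \textbf{66}, 314 (1997).
\bibitem{HK} B. Huckestein and R. Klesse, Phys. Rev. B \textbf{59}, 9714 (1999).
\bibitem{CdV} Y. Colin de Verdi\`ere, Comment. Math. Helv. \textbf{63}, 184 (1988).
\bibitem{Wegner81} F. Wegner, Z. Phys. B \textbf{44}, 9 (1981).
\bibitem{AM} M. Aizenman and S. Molchanov, Commun. Math. Phys. \textbf{157}, 245 (1993).
\bibitem{AW} M. Aizenman and S. Warzel, \emph{Random Operators} (American Mathematical Society, Providence, 2015).
\bibitem{CM} T.~H. Colding and W.~P. Minicozzi II, Ann. Math. \textbf{146}, 725 (1997).
\bibitem{Simon} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed. (American Mathematical Society, Providence, 2005).
\bibitem{FW} H. Friedrich and D. Wintgen, Phys. Rev. A \textbf{32}, 3231 (1985).
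\bibitem{GLMZ} I.~A. Gruzberg, A.~W.~W. Ludwig, A.~D. Mirlin, and M.~R. Zirnbauer, Phys. Rev. Lett. \textbf{107}, 086403 (2011).
\bibitem{Lemarie} G. Lemari\'e, H. Lignier, D. Delande, P. Szriftgiser, and J.~C. Garreau, Phys. Rev. Lett. \textbf{105}, 090601 (2010).
\end{thebibliography}

\end{document}
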